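\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\title{{\bf Irrational Cardy boundary states for lattice conformal
full field algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

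\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a positive definite even lattice of rank $n\ge 2$ containing
a vector of square length $2$, and let $F$ be the diagonal conformal
full field algebra over $V_{L}\otimes V_{L}$. We construct continuous
families of boundary states for $F$ from non-commuting, non-local
$\mathfrak{su}(2)$ currents. We prove Cardy's modular condition for
every pair of them, with an explicit open-string Hamiltonian having
discrete spectrum. These families contain boundary states which have a
unique vacuum, preserve no chiral symmetry other than the Virasoro
algebra, and have conformal weights in infinitely many classes modulo
$\Q$. A normalized sequence of such states converges to the Virasoro
vacuum Ishibashi state, and the corresponding spectra converge to the
black hole density of pure three-dimensional gravity.
\end{abstract}

\setcounter{section}{-1}
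\section{Introduction}

In this paper, we construct boundary states with discrete open-string
spectra which break the chiral algebra of a conformal field theory of
central charge $c>1$ down to the Virasoro algebra. Let $L$ be a positive
definite even lattice of rank $n$, and let $F$ be the modular invariant
conformal full field algebra over $V_{L}\otimes V_{L}$ given by
\cite{HK1} and \cite{HK2}. Its central charge is $c=n$. We prove the
following results; the terms are defined in Section 1.
\begin{enumerate}
\item There is a monoid $\cD$ of boundary states for $F$, containing the
rational Cardy states, any two elements of which satisfy Cardy's
condition (Theorem \ref{cardy} and Corollary \ref{system}).
\item Suppose that $n\ge 2$ and that $L$ contains a vector of square
length $2$. Then $\cD$ contains one-parameter families in which all but
countably many members are elementary, preserve only the Virasoro
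algebra, and have open-string weights in infinitely many classes modulo
$\Q$ (Theorem \ref{main} and Lemma \ref{exist}).
\item The Virasoro vacuum Ishibashi state is a limit of normalized
boundary states of this kind. Their normalized densities of primary
states converge to the modular transform of the Virasoro vacuum
character (Theorem \ref{limit}).
\end{enumerate}
The results apply to every simply laced Wess--Zumino--Witten model of
level one with $c\ge 2$, the smallest being $SU(2)_{1}\times SU(2)_{1}$.
They also apply to the Leech lattice.

For a theory with boundary, the counterpart of the modular invariance
proved in \cite{HK2} is Cardy's condition \cite{C}: the modular transform
of the overlap of two boundary states must be the character of a space
of open-string states. This condition and the other sewing constraints
\cite{Le} are well understood when the boundary preserves a rational
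vertex operator algebra \cite{FRS}, \cite{Ko}, \cite{KR}. But conformal
invariance only requires the boundary to preserve the Virasoro algebra.
At $c=1$, boundary states with no further symmetry were obtained from
$\mathfrak{su}(2)$ currents in \cite{CKLM}, \cite{PT}, \cite{GRW},
\cite{GR} and \cite{J}, and their spectra can be computed in closed
form. For $c>1$ the number of Virasoro primary states grows faster than
any power of the weight, and the standard symmetry breaking
constructions, such as those of \cite{QS}, keep a much larger algebra.
We know of no earlier proof that an elementary boundary state with $c>1$
and discrete spectrum can preserve only the Virasoro algebra.

The generators of $\cD$ are not new. They are the $c=1$ topological
defects of Fuchs, Gaberdiel, Runkel and Schweigert \cite{FGRS}, acting in
one direction of the lattice. Their description by non-local currents is
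given in \cite{TW} and \cite{DSZ}. The form of our Hamiltonian follows
the boundary deformation theory of \cite{PT} and \cite{RS}. That
products of defects should again satisfy Cardy's condition is expected
on physical grounds \cite{PZ}. See \cite{BBR} for products of defects
preserving the Heisenberg algebra, and \cite{GaR} and \cite{V} for recent
work on defects preserving smaller subalgebras.

Our contribution is to treat products in which the directions are
neither parallel nor orthogonal. The currents then do not commute and
are not mutually local, and we have no closed formula for the spectrum.
We place the currents on disjoint intervals of the circle and make them
commute by means of a finite-dimensional multiplicity space. We then
prove Cardy's condition by comparing two convergent expansions of
genus-one correlation functions.

Two limitations should be stated. Among the sewing constraints involving
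a boundary, we prove only Cardy's condition; we do not construct the
boundary operator product or amplitudes of higher genus. Also, the bulk
theory $F$ is rational. We do not settle the existence of a compact
unitary bulk theory with $c>1$ and only Virasoro symmetry (see
\cite{BFLT}).

The paper is organized as follows. Section 1 recalls lattice vertex
operators and defines boundary states. Section 2 introduces $\cD$.
Section 3 constructs the open-string spaces, and Section 4 proves
Cardy's condition. Section 5 determines the preserved chiral algebra.
Section 6 proves the second and third results above.

\section{Lattice full field algebras and boundary states}

Let $E$ be a Euclidean space of dimension $n$. We write $\alpha^{2}$ for
$(\alpha,\alpha)$, also for complex vectors. By a {\it root} we mean any
$\alpha\in E$ with $\alpha^{2}=2$. Let $M(1)$ be the Fock space of the
Heisenberg algebra of $E$. Our reference for lattice vertex operators is
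\cite{FLM}, and for their unitary structure \cite{DL}.

A {\it charge space} is a Hilbert space
$\cK=\bigoplus_{\lambda\in E}\cK_{\lambda}$ such that the $\cK_{\lambda}$
have bounded finite dimension and vanish outside finitely many cosets of
a lattice. Let $p$ be the $E$-valued operator equal to $\lambda$ on
$\cK_{\lambda}$. Then $M(1)\otimes\cK$ is a unitary Heisenberg module with
$h(0)=(h,p)$, and it carries Virasoro operators $L(m)$ of central charge
$n$. An operator $A$ between charge spaces has {\it charge} $\alpha$ if it
raises $p$ by $\alpha$. For such an operator, put
\[
\Psi(A,w)=e^{\sum_{m>0}\frac{\alpha(-m)}{m}e^{2\pi imw}}
e^{-\sum_{m>0}\frac{\alpha(m)}{m}e^{-2\pi imw}}
\otimes e^{\pi iw(\alpha,p)}Ae^{\pi iw(\alpha,p)}.
\]
For real $x$ we have $\Psi(A,x)^{\dagger}=\Psi(A^{\dagger},x)$ and
\[
e^{-2\pi\sigma L(0)}\Psi(A,x)e^{2\pi\sigma L(0)}=\Psi(A,x+i\sigma).
\]
Write $e_{m}(x)=e^{2\pi imx}$. If $\alpha$ is a root, then
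\begin{equation}\label{primary}
[L(m),\Psi(A,x)]=(2\pi i)^{-1}\partial_{x}\big(e_{m}(x)\Psi(A,x)\big).
\end{equation}
If $A'$ has charge $\alpha'$ and $\im w<\im w'$, then
\begin{equation}\label{product}
\Psi(A,w)\Psi(A',w')
=\big(e^{\pi i(w-w')}(1-e^{-2\pi i(w-w')})\big)^{(\alpha,\alpha')}
\mathcal{N}\otimes e^{\pi i(\xi,p)}AA'e^{\pi i(\xi,p)},
\end{equation}
where $\xi=w\alpha+w'\alpha'$ and $\mathcal{N}$ is the normally ordered
product of the oscillator factors.

For $\im\tau>0$, let $q_{\tau}=e^{2\pi i\tau}$, let $\eta$ be Dedekind's
function, and put
\[
\vartheta(w,\tau)=e^{\pi iw}(1-e^{-2\pi iw})\prod_{m\ge1}
\frac{(1-q_{\tau}^{m}e^{2\pi iw})(1-q_{\tau}^{m}e^{-2\pi iw})}
{(1-q_{\tau}^{m})^{2}}.
\]
For $-\im\tau<\im w<0$ and $s\in\R$, we define $\vartheta^{s}$ using
$e^{\pi isw}$ and the principal powers of the other factors. The same
convention is used in (\ref{product}). Formula (\ref{product}) and the
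trace over a single oscillator give the following standard formula.

\begin{lemma}\label{trace}
Let $A_{1},\dots,A_{m}$ be bounded operators of charges
$\alpha_{1},\dots,\alpha_{m}$ with sum $0$, and put
$\xi=\sum w_{\mu}\alpha_{\mu}$. If
$\im w_{1}<\cdots<\im w_{m}<\im w_{1}+\im\tau$, then
\begin{multline*}
\tr\Psi(A_{1},w_{1})\cdots\Psi(A_{m},w_{m})q_{\tau}^{L(0)-n/24}\\
=\eta(\tau)^{-n}\prod_{\mu<\nu}
\vartheta(w_{\mu}-w_{\nu},\tau)^{(\alpha_{\mu},\alpha_{\nu})}\,
\tr A_{1}\cdots A_{m}e^{2\pi i(\xi,p)+\pi i\tau p^{2}}.
\end{multline*}
Bounded operators of charge $0$ between charge spaces may be inserted at
corresponding places on the two sides.
\end{lemma}

Let $\tau=i\ell$ with $\ell>0$. Then $\vartheta(\cdot,\tau)$ has no zero
in the strip $0<\re w<1$, and we continue $\vartheta^{s}$ to this strip.
On the segment $(0,1)$ the arguments of $\vartheta(w,\tau)^{s}$ and
$\vartheta(-w,\tau)^{s}$ are $\pi s/2$ and $-\pi s/2$. Hence
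\begin{equation}\label{exchange}
\vartheta(-w,\tau)^{s}=e^{-\pi is}\vartheta(w,\tau)^{s}
\qquad(0<\re w<1,\ 0<\im w<\ell).
\end{equation}
The prefactor in (\ref{product}) satisfies the same identity. Jacobi's
transformation formula gives
\begin{equation}\label{jacobi}
\vartheta(w/\tau,-1/\tau)^{s}
=\ell^{-s}e^{-\pi is/2}e^{\pi isw^{2}/\tau}\vartheta(w,\tau)^{s}
\qquad(0<\re w<1,\ -\ell<\im w<0).
\end{equation}
The branch is checked by letting $w\to0$, where
$\vartheta(w,\tau)\sim2\pi iw$.

Now let $L\subset E$ be an even lattice of rank $n$, with dual $L^{*}$,
and put $\Delta=|L^{*}/L|$. Let $\hat{L}$ be the central extension of $L$
by $U(1)$ with commutator $(-1)^{(\lambda,\lambda')}$. We write $\bar b$
for the image in $L$ of $b\in\hat{L}$. The sum of the irreducible
$V_{L}$-modules is
\[
W=\bigoplus_{\lambda\in L^{*}/L}V_{\lambda+L}=M(1)\otimes\cC,
\qquad \cC=\bigoplus_{\lambda\in L^{*}}\cC_{\lambda}.
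\]
Here $\dim\cC_{\lambda}=1$, and $\hat{L}$ acts unitarily on $\cC$, with
$b$ having charge $\bar b$. We identify $M(1)$ with the subspace of charge
$0$, and we denote by $\Vir\subset M(1)$ the Virasoro subalgebra. By
\cite{HK1} and \cite[Theorem 5.1]{HK2},
\[
F=\bigoplus_{\lambda\in L^{*}/L}V_{\lambda+L}\otimes V_{\lambda+L}'
\]
is a modular invariant conformal full field algebra.

Let $X$ be an operator on $W$ which preserves each $V_{\lambda+L}$ and
commutes with all $L(m)$. It defines an element $|X\rangle$ of the
algebraic completion of $F$, and
$(L^{L}(m)-L^{R}(-m))|X\rangle=0$ for all $m$. We call
$\Delta^{-1/4}|X\rangle$, or simply $X$, a {\it boundary state}. Its
{\it $g$-factor} is $g_{X}=\Delta^{-1/4}d_{X}$, where $X\one=d_{X}\one$.
The orthogonal projection onto $\Vir$ corresponds to the Virasoro vacuum
Ishibashi state. The annulus amplitude of two boundary states is
\[
Z_{X,Y}(\tau)=\Delta^{-1/2}\tr_{W}X^{\dagger}Yq_{-1/\tau}^{L(0)-n/24}.
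\]

\begin{defn}{\rm
The pair $(X,Y)$ satisfies {\it Cardy's condition} if
\[
Z_{X,Y}(\tau)=\tr_{\cH_{X,Y}}q_{\tau}^{L(0)-n/24}
\]
for some unitary Virasoro module $\cH_{X,Y}$ of central charge $n$ with
discrete spectrum and finite-dimensional weight spaces. We call $X$
{\it elementary} if $(X,X)$ satisfies this condition and the subspace of
weight $0$ of $\cH_{X,X}$ is one-dimensional. We say that $X$
{\it preserves only the Virasoro algebra} if, for $v,v'\in V_{L}$, the
relation $XY_{W}(v,z)=Y_{W}(v',z)X$ implies $v=v'\in\Vir$.}
\end{defn}

Allowing $v'\ne v$ in the last definition excludes twisted gluing
conditions as well as untwisted ones.

\section{A monoid of boundary states}

We call a root $\alpha$ {\it rational} if it lies in $L\otimes\Q$. Its
{\it order} is the least positive integer $N$ with $N\alpha\in L$. Fix
such a root, and fix $a\in\hat{L}$ with $\bar a=N\alpha$.

Let $P_{\alpha}$ be the projection of $\cC$ onto the sum of the
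$\cC_{\lambda}$ with $(\alpha,\lambda)\in\Z$. It commutes with $a$. We
adjoin an $N$-th root of $a$ by forming the orthogonal sum
\[
\tilde{\cC}=\bigoplus_{r=0}^{N-1}\tilde{U}^{r}P_{\alpha}\cC,
\]
where $\tilde{U}$ is unitary of charge $\alpha$ and $\tilde{U}^{N}v=av$
for $v\in P_{\alpha}\cC$. Let $\iota:\cC\to\tilde{\cC}$ be $P_{\alpha}$
followed by the inclusion of the summand $r=0$. Then
\begin{equation}\label{compress}
\iota^{\dagger}\tilde{U}^{l}\iota=
\begin{cases}a^{l/N}P_{\alpha}&\text{if }N\mid l,\\
0&\text{otherwise.}\end{cases}
\end{equation}

On $M(1)\otimes\tilde{\cC}$ the operator $(\alpha,p)$ has integral
eigenvalues, so the fields $\Psi(\tilde{U}^{\pm1},x)$ have period $1$. By
the Frenkel--Kac construction \cite{FK}, they generate a level one action
of $\widehat{\mathfrak{sl}}_{2}$. Their zero modes and $\alpha(0)$
integrate to a unitary action of $SU(2)$ commuting with all $L(m)$. Put
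\[
\tilde{u}(x)=\Psi(\tilde{U},x)+\Psi(\tilde{U}^{-1},x),\qquad
\tilde{u}_{0}=\int_{0}^{1}\tilde{u}(x)\,dx .
\]
For $g\in SU(2)$ and $t\in\R$ we define
\[
D(\alpha,a;g)=N\iota^{\dagger}g\iota,\qquad
D(\alpha,a,t)=D(\alpha,a;e^{2\pi it\tilde{u}_{0}}).
\]
These operators change charges by multiples of $N\alpha$, so they are
boundary states. They have norm $N$, and they act on $\Vir$ as
multiplication by $N$.

For $\delta\in E$, put $T_{\delta}=e^{2\pi i(\delta,p)}$. The $T_{\delta}$
with $\delta\in L^{*}$ are Cardy's original boundary states for $F$.

\begin{defn}{\rm
$\cD$ is the monoid generated by all $T_{\delta}$ and all
$D(\alpha,a,t)$.}
\end{defn}

We have $D(\alpha,a,t)^{\dagger}=D(\alpha,a,-t)$ and
\[
T_{\delta}D(\alpha,a,t)=D(\alpha,e^{2\pi iN(\delta,\alpha)}a,t)T_{\delta}.
\]
Thus $\cD$ is closed under adjoints, and each of its elements has the form
\begin{equation}\label{word}
X=D(\alpha_{k},a_{k},t_{k})\cdots D(\alpha_{1},a_{1},t_{1})T_{\delta}.
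\end{equation}
By the Euler angle decomposition, $D(\alpha,a;g)\in\cD$ for every
$g\in SU(2)$.

Let $\Omega$ be the operator equal to $e^{2\pi ir/N}$ on the $r$-th
summand of $\tilde{\cC}$, and put $\rho=e^{\pi i\alpha(0)/N}\in SU(2)$.
Conjugation by either operator multiplies $\tilde{U}$ by $e^{2\pi i/N}$.
Therefore
\begin{equation}\label{clock}
\Omega\rho^{-1}\ \text{commutes with }SU(2),\qquad
\iota^{\dagger}\Omega=\iota^{\dagger},\qquad
\iota\iota^{\dagger}=\frac{1}{N}\sum_{r=0}^{N-1}\Omega^{r}.
\end{equation}

\begin{lemma}\label{fusion}
For $X\in\cD$, the operator $X^{\dagger}X-1$ is a finite, possibly empty,
sum of elements of $\cD$.
\end{lemma}
\pf
By (\ref{clock}),
\[
D(\alpha,a;g)^{\dagger}D(\alpha,a;g)
=\sum_{r=0}^{N-1}D(\alpha,a;\rho^{-r}g^{-1}\rho^{r}g).
\]
The term with $r=0$ is $NP_{\alpha}=\sum_{l=0}^{N-1}T_{l\alpha}$, and
$T_{0}=1$. This proves the lemma for generators. The general case follows
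by induction on $k$ in (\ref{word}).
\epfv

\section{Open-string spaces}

In this section and the next, we fix $X$ in the form (\ref{word}). We use
the subscript $j$ for the objects of Section 2 attached to
$(\alpha_{j},a_{j})$.

We construct charge spaces $\cK^{0},\dots,\cK^{k}$. The space $\cK^{j}$
will carry a unitary representation $\pi_{j}$ of $\hat{L}$, in which $b$
has charge $\bar b$, and unitary operators $U_{1},\dots,U_{j}$ of charges
$\alpha_{1},\dots,\alpha_{j}$. Let $\cK^{0}$ be
$\bigoplus_{\lambda\in L}\cC_{\lambda}$ with its action of $\hat{L}$, and
with all charges increased by $\delta$. Given $\cK^{j-1}$, let
\[
\cK^{j}=\bigoplus_{r=0}^{N_{j}-1}U_{j}^{r}\cK^{j-1},\qquad
U_{j}^{N_{j}}v=\pi_{j-1}(a_{j})v\quad(v\in\cK^{j-1}).
\]
For $v\in\cK^{j-1}$, $l<j$ and $0\le r<N_{j}$, set
\begin{equation}\label{induce}
\begin{aligned}
U_{l}U_{j}^{r}v&=e^{\pi ir(\alpha_{j},\alpha_{l})}U_{j}^{r}U_{l}v,\\
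\pi_{j}(b)U_{j}^{r}v&=e^{-\pi ir(\alpha_{j},\bar b)}U_{j}^{r}\pi_{j-1}(b)v.
\end{aligned}
\end{equation}
We claim that (\ref{induce}) holds for all $r\in\Z$, and that on $\cK^{j}$
\begin{equation}\label{klein}
\begin{aligned}
U_{l'}U_{l}&=e^{-\pi i(\alpha_{l'},\alpha_{l})}U_{l}U_{l'}
&&(l<l'\le j),\\
\pi_{j}(b)U_{l}&=e^{-\pi i(\bar b,\alpha_{l})}U_{l}\pi_{j}(b)
&&(l\le j).
\end{aligned}
\end{equation}
Assume (\ref{klein}) on $\cK^{j-1}$. Its second line, with $b=a_{j}$, shows
that the first line of (\ref{induce}) is compatible with
$r\mapsto r+N_{j}$. The commutator in $\hat{L}$ shows the same for the
second line. Then (\ref{klein}) on $\cK^{j}$ follows from (\ref{induce}).

The next lemma is the part of Cardy's condition that concerns the charge
spaces. For a Schwartz function $G$ on $E$, write
$\hat{G}(p)=\int G(x)e^{2\pi i(x,p)}dx$.

\begin{lemma}\label{poisson}
Let $l_{1},\dots,l_{k}\in\Z$ and $b\in\hat{L}$ satisfy
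$\bar b+\sum l_{j}\alpha_{j}=0$. Put
$B_{j}=N_{j}\iota_{j}^{\dagger}\tilde{U}_{j}^{l_{j}}\iota_{j}$. Then
\[
\tr_{\cK^{k}}\pi_{k}(b)U_{k}^{l_{k}}\cdots U_{1}^{l_{1}}\hat{G}(p)
=\Delta^{-1/2}\tr_{\cC}\,bB_{k}\cdots B_{1}T_{\delta}G(p).
\]
\end{lemma}
\pf
We use induction on $k$. For $k=0$, the element $b$ is a scalar and the
claim is the Poisson summation formula.

Let $k>0$. Both sides vanish unless $N_{k}\mid l_{k}$, so we assume this.
The operator $A=U_{k-1}^{l_{k-1}}\cdots U_{1}^{l_{1}}$ has charge
$\zeta=-\bar b-l_{k}\alpha_{k}$. Put $b'=ba_{k}^{l_{k}/N_{k}}$. By
(\ref{induce}), the operator on the left sends $U_{k}^{r}v$ to
\[
e^{2\pi ir(\alpha_{k},\zeta)}\,U_{k}^{r}\,
\pi_{k-1}(b')A\hat{G}(p+r\alpha_{k})v .
\]
So its trace is $\tr_{\cK^{k-1}}\pi_{k-1}(b')A\hat{G}_{1}(p)$, where
\[
G_{1}(x)=\sum_{r=0}^{N_{k}-1}e^{2\pi ir(\alpha_{k},x+\zeta)}G(x).
\]
Apply the induction hypothesis, and move the exponential sum to the left
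of $B_{k-1}\cdots B_{1}$, which has charge $\zeta$. The sum becomes
$\sum_{r}T_{r\alpha_{k}}=N_{k}P_{\alpha_{k}}$. By (\ref{compress}),
$b'N_{k}P_{\alpha_{k}}=bB_{k}$.
\epfv

Put $\cK=\cK^{k}$, and let $\cH$ be the Hilbert completion of
$M(1)\otimes\cK$. Let $\cH^{s}$ be the domain of $(1+L(0))^{s}$, and put
$\cH^{\infty}=\bigcap_{s}\cH^{s}$. Choose open intervals
$I_{1},\dots,I_{k}$ in $(0,1)$, in increasing order, whose closures are
disjoint and contained in $(0,1)$. For $f\in C_{c}^{\infty}(I_{j})$ define
\[
u_{j}(x)=\Psi(U_{j},x)+\Psi(U_{j}^{-1},x),\qquad
u_{j}(f)=\int f(x)u_{j}(x)\,dx .
\]

\begin{lemma}\label{currents}
The operator $u_{j}(f)$ is continuous from $\cH^{s+1/2}$ to $\cH^{s}$ for
every $s\ge0$. For $f\in C_{c}^{\infty}(I_{j})$ and
$h\in C_{c}^{\infty}(I_{l})$, we have on $\cH^{\infty}$
\[
[L(m),u_{j}(f)]=-\frac{1}{2\pi i}u_{j}(e_{m}f'),\qquad
[u_{j}(f),u_{l}(h)]=\frac{\delta_{jl}}{\pi i}\int f'h .
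\]
\end{lemma}
\pf
Write $\alpha=\alpha_{j}$ and $U=U_{j}$. The space $\cK$ is an orthogonal
sum of subspaces spanned by orbits $\{U^{r}v\}_{r\in\Z}$, where
$v\in\cK_{\lambda}$ and $\theta=(\alpha,\lambda)\in[0,2)$. The
corresponding summand of $\cH$ is the tensor product of $V_{\Z\alpha}$ and
the Fock space of $\alpha^{\perp}$. On it,
$\Psi(U^{\pm1},x)=e^{\pm2\pi i\theta x}J^{\pm}(x)$, where $J^{\pm}$ are the
root currents of $V_{\Z\alpha}$.

Let $L^{\alpha}(0)$ be the weight operator of $V_{\Z\alpha}$. Then
$1+L^{\alpha}(0)\le C(1+L(0))$, uniformly over the summands. The mode
$J^{\pm}(m)$ changes $L(0)$ by at most $|m|+2$. The real and imaginary
parts of $J^{+}$ are $SU(2)$-conjugate to multiples of the Heisenberg
field of $\alpha$, so
\[
\|J^{\pm}(m)\psi\|\le C(1+|m|)^{1/2}\|(1+L^{\alpha}(0))^{1/2}\psi\| .
\]
The Fourier coefficients of $e^{\pm2\pi i\theta x}f(x)$ decrease rapidly,
uniformly in $\theta$. This proves the continuity.

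The first commutator is (\ref{primary}). For $j=l$, the second follows
from
\[
[J^{+}(\varphi),J^{-}(\varphi_{1})]
=J^{0}(\varphi\varphi_{1})+\frac{1}{2\pi i}\int\varphi'\varphi_{1},
\]
where $J^{0}$ is the Cartan current; the terms involving $J^{0}$ and
$\theta$ cancel. For $j\ne l$, compare the two orders using
(\ref{product}). The supports are disjoint, so the prefactor is smooth
there. Its exchange phase (\ref{exchange}) cancels the phase in
(\ref{klein}).
\epfv

Choose real functions $f_{j}\in C_{c}^{\infty}(I_{j})$ with
$\int f_{j}=1$, and define
\begin{equation}\label{virasoro}
L^{X}(m)=L(m)+\sum_{j}t_{j}u_{j}(e_{m}f_{j})
+\sum_{j}t_{j}^{2}\int e_{m}f_{j}^{2},\qquad H=L^{X}(0).
\end{equation}

\begin{prop}\label{module}
The operator $H$ is self-adjoint on $\cH^{1}$, is nonnegative and has
compact resolvent. The operators $L^{X}(m)$ make the span of its
eigenvectors a unitary Virasoro module of central charge $n$.
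\end{prop}
\pf
By Lemma \ref{currents}, $H-L(0)$ is symmetric and has relative bound $0$
with respect to $L(0)$. So $H$ is self-adjoint, is bounded below and has
compact resolvent. If $H\psi=h\psi$ and $\psi\in\cH^{s+1/2}$, then
$L(0)\psi\in\cH^{s}$. By iteration, every eigenvector lies in
$\cH^{\infty}$.

On $\cH^{\infty}$ we have $L^{X}(m)^{\dagger}=L^{X}(-m)$. In
$[L^{X}(m),L^{X}(m')]$, Lemma \ref{currents} gives
$(m-m')u_{j}(e_{m+m'}f_{j})$ as the coefficient of $t_{j}$. It gives
\[
\frac{1}{\pi i}\int(e_{m}f_{j})'e_{m'}f_{j}=(m-m')\int e_{m+m'}f_{j}^{2}
\]
as the coefficient of $t_{j}^{2}$, and there are no mixed terms. Hence the
Virasoro relations hold. In particular, $L^{X}(m)$ maps eigenvectors to
eigenvectors or to $0$. Lowest weights of unitary Virasoro modules are
nonnegative, so $H\ge0$.
\epfv

\section{Cardy's condition}

\begin{thm}\label{cardy}
For $X$ as in (\ref{word}), $H$ as in (\ref{virasoro}) and $\im\tau>0$,
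\[
\tr_{\cH}q_{\tau}^{H-n/24}
=\Delta^{-1/2}\tr_{W}Xq_{-1/\tau}^{L(0)-n/24}.
\]
\end{thm}
\pf
It is enough to prove the identity, including convergence, for
$\tau=i\ell$ with $\ell>0$. Both sides are then holomorphic in the upper
half plane. Let $S_{j}$ be the strip $\re w\in I_{j}$.

\medskip
\noindent{\it Step 1: the correlation functions in the two channels agree.}
Let $j_{1}\ge\cdots\ge j_{m}$. On $S_{j_{1}}\times\cdots\times S_{j_{m}}$
define
\begin{multline*}
\Phi_{j_{1}\dots j_{m}}(w)=\eta(\tau)^{-n}\sum_{\varepsilon}
\prod_{\mu<\nu}\vartheta(w_{\mu}-w_{\nu},\tau)^{
\varepsilon_{\mu}\varepsilon_{\nu}(\alpha_{j_{\mu}},\alpha_{j_{\nu}})}\\
\cdot\tr_{\cK}U_{j_{1}}^{\varepsilon_{1}}\cdots U_{j_{m}}^{\varepsilon_{m}}
e^{2\pi i(\xi,p)+\pi i\tau p^{2}}.
\end{multline*}
The sum is over signs $\varepsilon_{\mu}$ with
$\sum\varepsilon_{\mu}\alpha_{j_{\mu}}=0$, and
$\xi=\sum\varepsilon_{\mu}w_{\mu}\alpha_{j_{\mu}}$. If $j_{\mu}>j_{\nu}$,
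then $0<\re(w_{\mu}-w_{\nu})<1$, and the corresponding factor is
holomorphic. If $j_{\mu}=j_{\nu}$, the exponent is $\pm2$. Thus $\Phi$ is
meromorphic and is symmetric in variables with equal labels. We define it
for other orders of the labels by permuting labels and variables together.

By Lemma \ref{trace}, (\ref{exchange}) and (\ref{klein}), for labels in
any order we have
\begin{equation}\label{open}
\tr_{\cH}u_{j_{1}}(w_{1})\cdots u_{j_{m}}(w_{m})q_{\tau}^{L(0)-n/24}
=\Phi_{j_{1}\dots j_{m}}(w)
\end{equation}
whenever $w_{\mu}\in S_{j_{\mu}}$ and
$\im w_{1}<\cdots<\im w_{m}<\im w_{1}+\ell$.

Now suppose that $\re w_{1}>\cdots>\re w_{m}$, and put
\[
Y_{j}=N_{j}\,\iota_{j}^{\dagger}
\Big(\prod_{\mu:\,j_{\mu}=j}\tilde{u}_{j}(w_{\mu}/\tau)\Big)\iota_{j},
\]
with $\mu$ increasing from left to right. We claim that
\begin{equation}\label{closed}
\Delta^{-1/2}\tr_{W}Y_{k}\cdots Y_{1}T_{\delta}q_{-1/\tau}^{L(0)-n/24}
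=\tau^{m}\Phi_{j_{1}\dots j_{m}}(w).
\end{equation}
Since $\im(w/\tau)=-\re w/\ell$, Lemma \ref{trace} applies to the left-hand
side. By analytic continuation, we may also assume that the $\im w_{\mu}$
are ordered as in (\ref{open}). Then (\ref{jacobi}) applies to every
factor. For roots $\beta_{\mu}$ with sum $0$, and
$\xi=\sum w_{\mu}\beta_{\mu}$, we have
\[
\sum_{\mu<\nu}(\beta_{\mu},\beta_{\nu})=-m,\qquad
\sum_{\mu<\nu}(\beta_{\mu},\beta_{\nu})(w_{\mu}-w_{\nu})^{2}=-\xi^{2}.
\]
Also $\eta(-1/\tau)=\ell^{1/2}\eta(\tau)$. So the term of the left-hand
side of (\ref{closed}) with signs $\varepsilon$ is the product of
$\tau^{m}\eta(\tau)^{-n}$, the theta factors occurring in $\Phi$, and
\[
\Delta^{-1/2}\tr_{\cC}B_{k}\cdots B_{1}T_{\delta}G(p),\qquad
G(x)=\ell^{-n/2}e^{-\pi(x-\xi)^{2}/\ell}.
\]
Here $B_{j}$ is as in Lemma \ref{poisson}, with
$l_{j}=\sum_{\mu:\,j_{\mu}=j}\varepsilon_{\mu}$. Since
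$\hat{G}(p)=e^{2\pi i(\xi,p)+\pi i\tau p^{2}}$, that lemma proves
(\ref{closed}). The fields $\tilde{u}_{j}$ have period $1$, so $\Phi$ has
period $\tau$ in each variable.

\medskip
\noindent{\it Step 2: removal of the poles.}
The poles of $\Phi$ lie on the divisors $w_{\mu}-w_{\nu}\in\tau\Z$ with
$j_{\mu}=j_{\nu}$. At $w_{\mu}=w_{\nu}$, only the two choices
$\varepsilon_{\mu}=-\varepsilon_{\nu}$ contribute to the pole. The leading
term is
\[
2\big(2\pi i(w_{\mu}-w_{\nu})\big)^{-2}
\]
times the function $\Phi$ with $\mu$ and $\nu$ omitted. By symmetry in
$w_{\mu}$ and $w_{\nu}$, there is no simple pole. Put
\[
Q(w)=\frac{1}{2\pi\tau}\cot\frac{\pi w}{\tau}.
\]
Its derivative $Q'$ has period $\tau$, has poles only on $\tau\Z$, and has
singular part $2(2\pi iw)^{-2}$ at $0$. Define functions $R$ recursively by
\begin{equation}\label{wick}
\Phi_{j_{1}\dots j_{m}}(w)=\sum_{\Pi}\Big(\prod_{\{\mu,\nu\}\in\Pi}
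Q'(w_{\mu}-w_{\nu})\Big)R_{\Pi^{c}}(w).
\end{equation}
Here $\Pi$ runs over the sets of disjoint pairs $\{\mu,\nu\}$ with
$j_{\mu}=j_{\nu}$, and $R_{\Pi^{c}}$ involves only the unpaired labels and
variables. The inverse of (\ref{wick}) is the same formula with $\Phi$ and
$R$ exchanged and $Q'$ replaced by $-Q'$. It shows that all poles of $R$
cancel. So $R$ is holomorphic on the product of the strips and has period
$\tau$ in each variable. By Cauchy's theorem,
\[
\bar{R}_{j_{1}\dots j_{m}}
=\int_{[0,\ell]^{m}}R_{j_{1}\dots j_{m}}(x+i\sigma)\,d\sigma
\]
does not depend on the real parts $x_{\mu}\in I_{j_{\mu}}$.

\medskip
\noindent{\it Step 3: expansion of the right-hand side.}
On the subspace of weight $h$, the norm of the zero mode of
$\tilde{u}_{j}$ is $O(\sqrt{h})$. Hence the right-hand side of the theorem
is an entire function of $t_{1},\dots,t_{k}$. Expand the exponentials in
$X$, and write each zero mode as an integral of
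$\tilde{u}_{j}(w_{\mu}/\tau)$ along $w_{\mu}=x_{\mu}+i\sigma_{\mu}$, with
distinct $x_{\mu}$. We have $d(w_{\mu}/\tau)=d\sigma_{\mu}/\ell$ and
$2\pi i\tau/\ell=-2\pi$. For real $y\ne0$, the integral of
$Q'(y+i\sigma)$ over $[0,\ell]$ is $0$. So (\ref{closed}) and (\ref{wick})
give
\begin{equation}\label{series}
\Delta^{-1/2}\tr_{W}Xq_{-1/\tau}^{L(0)-n/24}
=\sum_{m\ge0}\frac{(-2\pi)^{m}}{m!}\sum_{j_{1},\dots,j_{m}}
t_{j_{1}}\cdots t_{j_{m}}\bar{R}_{j_{1}\dots j_{m}}.
\end{equation}

\medskip
\noindent{\it Step 4: expansion of the left-hand side.}
Put $A=\sum t_{j}u_{j}(f_{j})$. By Lemma \ref{currents},
$\|Ae^{-\pi\sigma L(0)}\|\le C\sigma^{-1/2}$ for $0<\sigma\le\ell$, where
$C$ is locally uniform in the $t_{j}$. In the Duhamel series for
$e^{-2\pi\ell(L(0)+A)}$, consider the term of order $m$, with time gaps
$s_{0},\dots,s_{m}$ of sum $\ell$. By H\"older's inequality for Schatten
norms, its integrand has trace norm at most
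\[
(2\pi C)^{m}(s_{1}\cdots s_{m})^{-1/2}\tr e^{-\pi\ell L(0)}.
\]
The integral of this bound is $O(C_{1}^{m}/\Gamma(1+m/2))$. So the series
converges in trace norm, and its trace is entire in the $t_{j}$. By
(\ref{open}) and the symmetry of $\Phi$,
\begin{multline*}
\tr_{\cH}q_{\tau}^{L(0)+A-n/24}
=\sum_{m\ge0}\frac{(-2\pi)^{m}}{m!}\sum_{j_{1},\dots,j_{m}}
t_{j_{1}}\cdots t_{j_{m}}\\
\cdot\int_{[0,\ell]^{m}}\bigg(\int\prod_{\mu}f_{j_{\mu}}(x_{\mu})\,
\Phi_{j_{1}\dots j_{m}}(x+i\sigma)\,dx\bigg)d\sigma .
\end{multline*}
The order of integration matters here, because of the double poles.

Insert (\ref{wick}). Each summand factors into one integral for each pair
and one for the unpaired variables. The last is $\bar{R}_{\Pi^{c}}$, since
$\int f_{j}=1$. For a pair with label $j$, first integrate by parts in one
of the two real variables. This replaces $Q'$ by $Q$, which is locally
integrable in the plane, so Fubini's theorem applies. Since
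\[
\int_{0}^{\ell}Q(y+i\sigma)\,d\sigma=\frac{\operatorname{sgn}y}{2\pi},
\]
the pair contributes
\[
-\frac{\ell}{2\pi}\iint f_{j}'(x)f_{j}(x')\operatorname{sgn}(x-x')\,dx\,dx'
=\frac{\ell}{\pi}\int f_{j}^{2}.
\]
The sum over pairings exponentiates. Thus
$\tr_{\cH}q_{\tau}^{L(0)+A-n/24}$ is the series (\ref{series}) multiplied by
\[
\exp\Big(2\pi\ell\sum_{j}t_{j}^{2}\int f_{j}^{2}\Big).
\]
The constant term in $H$ cancels exactly this factor.
\epfv

\begin{cor}\label{system}
Any two elements $X,Y$ of $\cD$ satisfy Cardy's condition.
\end{cor}
\pf
Apply Proposition \ref{module} and Theorem \ref{cardy} to
$X^{\dagger}Y\in\cD$.
\epfv

\section{The preserved chiral algebra}

From now on, $n\ge2$. For a root $\alpha$, let $K_{\alpha}\subset M(1)$ be
the tensor product of the Virasoro algebra generated by
$\frac14\alpha(-1)^{2}\one$ and the Fock space of $\alpha^{\perp}$. The
$SU(2)$-invariants in $V_{\Z\alpha}$ form its Virasoro subalgebra
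\cite{Se}. So $K_{\alpha}$ consists of the vectors in $M(1)$ fixed by the
group $SU(2)$ attached to $\alpha$. It is fixed pointwise by the
reflection in $\alpha$, and it contains $\Vir$.

\begin{lemma}\label{kernel}
Let $\gamma_{1},\dots,\gamma_{k}$ be roots spanning $E$, such that the
angle between any two of them is an irrational multiple of $\pi$. Then
$\bigcap_{j}K_{\gamma_{j}}=\Vir$.
\end{lemma}
\pf
Consider the closed group generated by the reflections in the
$\gamma_{j}$. Its Lie algebra contains every $\gamma_{j}\wedge\gamma_{l}$,
so the group is $O(E)$. A vector $v$ in the intersection is therefore
$O(E)$-invariant. It follows that $v\in K_{\alpha}$ for every root
$\alpha$.

Identify $M(1)$ with the polynomial ring in vector variables
$J_{1},J_{2},\dots$ by $h(-m)=(h,J_{m})$. By the {\it leading part} of a
polynomial we mean its homogeneous part of highest degree. For $m\ge2$,
put
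\[
\omega_{m}=\frac12\sum_{l=1}^{m-1}(J_{l},J_{m-l}),\qquad
\omega^{\alpha}_{m}=\frac14\sum_{l=1}^{m-1}(\alpha,J_{l})(\alpha,J_{m-l}).
\]
The operator $L(-m)$ is multiplication by $\omega_{m}$ plus an operator
preserving the degree. So the monomials in the $\omega_{m}$ are leading
parts of elements of $\Vir$. We shall show that the leading part $f$ of
$v$ lies in $\C[\omega_{2},\omega_{3},\dots]$. The lemma then follows by
subtracting an element of $\Vir$ and using induction on the degree.

Fix $\alpha$. Put $y=(\alpha,J_{1})$, and let $J^{\perp}_{m}$ be the
component of $J_{m}$ orthogonal to $\alpha$. Let
$\mathcal{S}_{m}=\C[J_{1},\dots,J_{m}]$. We have
$\omega^{\alpha}_{2}=y^{2}/4$ and
\[
\omega^{\alpha}_{m+1}\in\tfrac12\,y\,(\alpha,J_{m})+\mathcal{S}_{m-1}
\qquad(m\ge2).
\]
Hence $y$, the $\omega^{\alpha}_{m}$ with $m\ge3$, and the coordinates of
the $J^{\perp}_{m}$ are algebraically independent. Let
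$\mathcal{R}_{\alpha}$ be the ring they generate. The standard monomial
basis of $K_{\alpha}$ has linearly independent leading parts, all lying in
$\mathcal{R}_{\alpha}$. Thus $f\in\mathcal{R}_{\alpha}$. The triangular
form of the generators shows that, for $m\ge2$,
\begin{equation}\label{triangular}
\mathcal{R}_{\alpha}\cap\mathcal{S}_{m}
=(\mathcal{R}_{\alpha}\cap\mathcal{S}_{m-1})[\omega^{\alpha}_{m+1},J^{\perp}_{m}]
=(\mathcal{R}_{\alpha}\cap\mathcal{S}_{m-1})[\omega_{m+1},J^{\perp}_{m}].
\end{equation}

We prove by induction on $m$ that
\[
\mathcal{S}_{m}\cap\bigcap_{\alpha}\mathcal{R}_{\alpha}
\subset\C[J_{1},\omega_{3},\dots,\omega_{m+1}].
\]
This is trivial for $m=1$. Let $m\ge2$, and let $\varphi$ belong to the
left-hand side. By (\ref{triangular}), the derivative of $\varphi$ with
respect to $J_{m}$ in the direction $\alpha$ is divisible by
$(\alpha,J_{1})$. For real $J_{1}\ne0$, the roots orthogonal to $J_{1}$
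span the hyperplane $J_{1}^{\perp}$. So the gradient of $\varphi$ in
$J_{m}$ is parallel to $J_{1}$. This is a polynomial identity, and hence it
holds for complex $J_{1}$ too.

It follows that $\varphi$ depends on $J_{m}$ only through $(J_{1},J_{m})$.
Thus $\varphi=\sum_{r}\varphi_{r}\omega_{m+1}^{r}$ for unique $\varphi_{r}$
in the fraction field of $\mathcal{S}_{m-1}$. Each $\varphi_{r}$ becomes a
polynomial after any one coordinate of $J_{1}$ is inverted. Since $n\ge2$,
we get $\varphi_{r}\in\mathcal{S}_{m-1}$. Comparing with
(\ref{triangular}), we get $\varphi_{r}\in\mathcal{R}_{\alpha}$ for every
$\alpha$. This completes the induction.

So $f$ is a polynomial in $\omega_{3},\omega_{4},\dots$ with coefficients
in $\C[J_{1}]$. These coefficients are unique and hence $O(E)$-invariant.
Therefore they are polynomials in $\omega_{2}$.
\epfv

\begin{prop}\label{only}
Let $\alpha_{1},\dots,\alpha_{k}$ be rational roots spanning $E$, of orders
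at least $6$, with $(\alpha_{j},\alpha_{l})\notin\Z$ for $j\ne l$. Suppose
that $4t\notin\Z$. Then
\[
X=D(\alpha_{k},a_{k},t)\cdots D(\alpha_{1},a_{1},t)
\]
preserves only the Virasoro algebra.
\end{prop}
\pf
We have $\|X\|=d_{X}=N_{1}\cdots N_{k}$. We first show that
\begin{equation}\label{strict}
\|Xv\|=d_{X}\|v\|\quad\text{implies}\quad v\in\Vir .
\end{equation}
Consider the first factor, and put $g=e^{2\pi it\tilde{u}_{0}}$. Equality
of norms forces $v=P_{\alpha_{1}}v$, and it forces $g\iota v$ to lie in the
image of $\iota$. So $\iota v$ is fixed by $\Omega$ and by
$g^{-1}\Omega g$. By (\ref{clock}), it is fixed by the commutator subgroup
of the group generated by $\rho$ and $g^{-1}\rho g$.

In $SO(3)$, the element $\rho$ is a rotation of order $N_{1}\ge6$, and $g$
is a rotation through $4\pi t$ about a perpendicular axis. So $\rho$ and
$g^{-1}\rho g$ have different axes. In a proper closed subgroup of $SO(3)$,
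all elements of order at least $6$ have the same axis. Hence the two
elements generate a dense subgroup of $SU(2)$, and its commutator subgroup
is dense as well. Thus $\iota v$ is $SU(2)$-invariant, and
$D(\alpha_{1},a_{1},t)v=N_{1}v$.

We can now repeat the argument with the same $v$ for each of the other
factors. We obtain $(\alpha_{j},p)v=0$ for all $j$, so $v\in M(1)$, and then
$v\in\bigcap_{j}K_{\alpha_{j}}$. If an angle $\theta$ is a rational multiple
of $\pi$, then $2\cos\theta$ is an algebraic integer. The numbers
$(\alpha_{j},\alpha_{l})$ with $j\ne l$ are rational and not integers, so
Lemma \ref{kernel} applies. This proves (\ref{strict}).

Now suppose that $XY_{W}(v,z)=Y_{W}(v',z)X$. Since $X$ commutes with the
Virasoro algebra, the pairs $(v,v')$ with this property form a space stable
under $L(0)$ and $L(1)$. Let $\Theta$ be the antiunitary involution in the
unitary structure of $V_{L}$. Taking adjoints, we obtain
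\[
X^{\dagger}Y_{W}(\Theta v',z)=Y_{W}(\Theta v,z)X^{\dagger}.
\]
Apply both relations to $\one$. This gives $Xv=d_{X}v'$ and
$X^{\dagger}\Theta v'=d_{X}\Theta v$. Hence $\|v'\|\le\|v\|\le\|v'\|$. By
(\ref{strict}), $v\in\Vir$, and then $v'=v$.
\epfv

\section{Elementary irrational boundary states}

\begin{defn}{\rm
A sequence $\alpha_{1},\alpha_{2},\dots$ of at least $n$ rational roots is
{\it admissible} if $\alpha_{1},\dots,\alpha_{n}$ is a basis of $E$, the
orders $N_{j}$ are pairwise coprime and at least $6$, and
$(\alpha_{j},\alpha_{l})\notin\Z$ for $j\ne l$.}
\end{defn}

For example, the lattice $L=\sqrt2\,\Z^{2}$ gives the model
$SU(2)_{1}\times SU(2)_{1}$. The roots
\[
\alpha_{1}=\sqrt2\,(5/13,\,12/13),\qquad\alpha_{2}=\sqrt2\,(8/17,\,15/17)
\]
have orders $13$ and $17$ and inner product $440/221$, so they form an
admissible sequence.

We say that $L$ {\it has roots locally} if $L\otimes\Z_{P}$ contains a
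vector of square length $2$ for every prime $P$. This holds if $L$ contains
a root, and also if $L$ is unimodular.

\begin{lemma}\label{exist}
Suppose that $L$ has roots locally. Let $\gamma_{1},\dots,\gamma_{n}$ be a
basis of $E$ consisting of roots, with $(\gamma_{j},\gamma_{l})\notin\Z$ for
$j\ne l$. Then there is an infinite admissible sequence such that
$\alpha_{rn+j}\to\gamma_{j}$ as $r\to\infty$, for $1\le j\le n$.
\end{lemma}
\pf
By the Hasse--Minkowski theorem, the quadric $\alpha^{2}=2$ has a rational
point. By stereographic projection, it satisfies weak approximation.

Suppose that finitely many terms have been chosen, and let $S$ be the set of
primes dividing their orders. Since $n\ge2$, the space $L\otimes\Q_{P}$ is
isotropic for infinitely many primes $P$. Choose such a prime $P\ge7$
outside $S$. Over $\Q_{P}$ the quadric is unbounded, so it has a point
outside $L\otimes\Z_{P}$. By weak approximation, we can choose the next root
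to be integral at $S$, not integral at $P$, and as close as we wish to the
required $\gamma_{j}$. Its order is divisible by $P$ and is prime to the
earlier orders.

If all the approximations are close enough, the first $n$ terms form a
basis, and terms near different $\gamma_{j}$ have non-integral inner
products. Two terms near the same $\gamma_{j}$ are distinct, so their inner
product lies strictly between $1$ and $2$.
\epfv

\begin{thm}\label{main}
Let $\alpha_{1},\dots,\alpha_{k}$ be admissible, and put
\[
X_{t}=D(\alpha_{k},a_{k},t)\cdots D(\alpha_{1},a_{1},t).
\]
The $g$-factor of $X_{t}$ is $\Delta^{-1/4}N_{1}\cdots N_{k}$. For all but
countably many $t\in\R$:
\begin{enumerate}
\item $X_{t}$ preserves only the Virasoro algebra.
\item $X_{t}$ is elementary.
\item The weights of $\cH_{X_{t},X_{t}}$ lie in infinitely many classes
modulo $\Q$.
\end{enumerate}
\end{thm}
\pf
The $g$-factor is given by the definition of the factors, and the first
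assertion is Proposition \ref{only}.

The operator $X_{t}^{\dagger}X_{t}$ has the form (\ref{word}) with $2k$
factors and $\delta=0$. Put $j'=2k+1-j$. For $j\le k$, the factors $j$ and
$j'$ both involve $(\alpha_{j},a_{j})$, with parameters $t$ and $-t$
respectively. The space $\cH$ of Section 3 does not depend on $t$, and
\[
H(t)=L(0)+tA+t^{2}\kappa,\qquad
A=\sum_{j=1}^{k}\big(u_{j}(f_{j})-u_{j'}(f_{j'})\big),
\]
where $\kappa$ is a constant. This is a self-adjoint holomorphic family of
type (A) with compact resolvent. By \cite[Theorem VII.3.9]{Ka}, there is an
orthonormal basis $\psi_{\nu}(t)$ of eigenvectors, with eigenvalues
$h_{\nu}(t)$, all real analytic in $t\in\R$.

Choose unit vectors $v_{\lambda}\in\cC_{\lambda}$. The vectors
\begin{equation}\label{basis}
U_{2k}^{r_{2k}}\cdots U_{1}^{r_{1}}v_{\lambda}
\qquad(\lambda\in L,\ 0\le r_{j}<N_{j})
\end{equation}
form an orthonormal basis of $\cK$. By (\ref{induce}), $U_{j}$ permutes them
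up to phases. It raises $r_{j}$ by $1$ modulo $N_{j}$ and leaves the other
exponents unchanged.

\medskip
\noindent{\it There is a vacuum.}
By Theorem \ref{cardy}, every element of $\cD$ contributes a positive trace
when $\tau$ is purely imaginary. The element $1$ contributes the character
of $V_{L}$. So Lemma \ref{fusion} gives $\tr_{\cH}e^{-sH(t)}\ge1$ for all
$s>0$. Since $H(t)\ge0$, its kernel is nonzero.

\medskip
\noindent{\it The vacuum is unique for all but countably many $t$.}
It suffices to show that at most one $h_{\nu}$ vanishes identically, because
each of the others has only countably many zeros. Suppose that $h_{\nu}=0$
identically. Then $\psi_{\nu}(0)=\one\otimes v$, where $v\in\cK$ has charge
$0$. By unitarity, $\psi_{\nu}(t)$ is annihilated by the operator
$L^{X}(-1)$ of (\ref{virasoro}), formed for $X=X_{t}^{\dagger}X_{t}$.

Fix $j\le k$ and a vector $v'\in\cK$ of charge $\alpha_{j}$. Take the inner
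product of the equation $L^{X}(-1)\psi_{\nu}(t)=0$ with $\one\otimes v'$.
The term $L(-1)$ contributes nothing, since $L(1)(\one\otimes v')=0$. Divide
by $t$ and let $t\to0$. The roots $\alpha_{1},\dots,\alpha_{k}$ are pairwise
non-proportional, so only $U_{j}$ and $U_{j'}$ contribute. Since
\[
\langle\one\otimes v',\Psi(U_{j},x)(\one\otimes v)\rangle
=e^{2\pi ix}\langle v',U_{j}v\rangle ,
\]
and likewise for $j'$, we obtain $\langle v',U_{j}v-U_{j'}v\rangle=0$. Hence
$U_{j'}^{-1}U_{j}v=v$ for all $j\le k$.

The orders are pairwise coprime. So a vector (\ref{basis}) of charge $0$ has
$r_{j}+r_{j'}\equiv0\pmod{N_{j}}$ for every $j$, and there is exactly one
such vector for each choice of $r_{1},\dots,r_{k}$. The operators
$U_{j'}^{-1}U_{j}$ permute these vectors transitively, up to phases. Their
common fixed space therefore has dimension at most $1$. The $\psi_{\nu}(0)$
are orthonormal, so at most one $h_{\nu}$ vanishes identically.

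\medskip
\noindent{\it The spectrum is irrational.}
The numbers $h_{\nu}'(0)$ are the eigenvalues of the compressions of $A$ to
the eigenspaces of $L(0)$. We show that they are unbounded. Let $m$ be a
positive multiple of $2N_{1}$, and put $\lambda=-m\alpha_{1}/2\in L$. Consider
the component of $A(\one\otimes v_{\lambda})$ which has the same weight as
$\one\otimes v_{\lambda}$ and has $r_{1}=1$. Since $N_{1}>2$, it comes from
$\Psi(U_{1},x)$ alone. Since $(\alpha_{1},\lambda)=-m$, it is the coefficient
of $z^{m-1}$ in
\[
\exp\Big(\sum_{l>0}\frac{\alpha_{1}(-l)}{l}z^{l}\Big)\one\otimes U_{1}v_{\lambda}.
\]
Its squared norm is the coefficient of $z^{m-1}$ in $(1-z)^{-2}$, which is
$m$.

Thus we can choose infinitely many $h_{\nu}$ with distinct derivatives at
$0$. The difference of any two of them is analytic and not constant, so it
is rational for only countably many $t$. This proves the third assertion.
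\epfv

The third assertion implies that $\cH_{X_{t},X_{t}}$ is not a module for any
strongly rational vertex operator algebra with the given Virasoro action,
since such modules have rational weights.

For the final result, put
\[
\varrho(P)=2\sqrt2\left(\cosh\Big(2\pi P\sqrt{\tfrac{n-1}{6}}\Big)
-\cosh\Big(2\pi P\sqrt{\tfrac{n-25}{6}}\Big)\right).
\]
The Virasoro vacuum character is
$\chi_{0}(\tau)=q_{\tau}^{-(n-1)/24}(1-q_{\tau})/\eta(\tau)$, and a Gaussian
integral gives
\begin{equation}\label{btz}
\eta(\tau)\chi_{0}(-1/\tau)=\int_{0}^{\infty}\varrho(P)q_{\tau}^{P^{2}}dP .
\end{equation}
The function $\varrho$ is the Cardy density of Virasoro primary states of
weight $\frac{n-1}{24}+P^{2}$. In pure three-dimensional gravity it is the
density of black hole states; see \cite{CMMT}.

\begin{thm}\label{limit}
Suppose that $n\ge2$ and that $L$ has roots locally. There is a sequence
$X_{k}\in\cD$, each term having the three properties in Theorem \ref{main},
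such that $d_{X_{k}}^{-1}X_{k}$ converges on every weight space of $W$ to the
orthogonal projection onto $\Vir$. For a bounded interval $I$, let
$\mathcal{N}_{k}(I)$ be the number of linearly independent primary states of
$\cH_{X_{k},X_{k}}$ with weight in $I$. Then
\[
\lim_{k\to\infty}\frac{\mathcal{N}_{k}(I)}{g_{X_{k}}^{2}}
=\int_{P\ge0,\ \frac{n-1}{24}+P^{2}\in I}\varrho(P)\,dP .
\]
\end{thm}
\pf
Choose a basis $\gamma_{1},\dots,\gamma_{n}$ of roots whose mutual angles are
irrational multiples of $\pi$, with $(\gamma_{1},\lambda)\notin\Z$ for all
nonzero $\lambda\in L^{*}$. This is possible, because the conditions exclude
only countably many sets of measure zero. Take the admissible sequence given
by Lemma \ref{exist}. Its orders $N_{j}$ tend to infinity. Choose $t$ with
$4t\notin\Z$ outside the exceptional sets of Theorem \ref{main} for all
$k\ge n$. Put
\[
C_{j}=N_{j}^{-1}D(\alpha_{j},a_{j},t),\qquad
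X_{k}=N_{1}\cdots N_{k}\,C_{k}\cdots C_{1}.
\]
The $C_{j}$ are contractions. They fix $\Vir$ pointwise and preserve its
orthogonal complement.

Fix a weight space $W_{h}$. It involves only finitely many charges, and
$C_{j}$ changes charges by multiples of $N_{j}\alpha_{j}$. So for large $j$,
the operator $C_{j}$ preserves each charge subspace of $W_{h}$. If
$\alpha_{j}$ is close enough to $\gamma_{1}$, then $P_{\alpha_{j}}$, and hence
$C_{j}$, vanishes on all the subspaces of $W_{h}$ of nonzero charge.

On the subspace of charge $0$, and for large $j$, we have
$C_{j}=C(\alpha_{j})$. Here $C(\alpha)$ is the compression to $M(1)$ of
$e^{2\pi it\tilde{u}_{0}}$, acting on the tensor product of $V_{\Z\alpha}$ and
the Fock space of $\alpha^{\perp}$. The operator $C(\alpha)$ is defined for
every root $\alpha$ and depends continuously on it. If it preserves the norm
of $v$, then $v$ is fixed by two different maximal tori of $SU(2)$. In that
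case $v\in K_{\alpha}$ and $C(\alpha)v=v$.

By Lemma \ref{kernel}, the product $C(\gamma_{n})\cdots C(\gamma_{1})$ has norm
less than $1$ on the finite-dimensional space
$M(1)\cap W_{h}\cap\Vir^{\perp}$. By continuity, there is $\epsilon>0$ such
that, for all large $r$, the product $C_{rn+n}\cdots C_{rn+1}$ has norm at
most $1-\epsilon$ on $W_{h}\cap\Vir^{\perp}$. This proves the first assertion.

By dominated convergence,
\[
g_{X_{k}}^{-2}Z_{X_{k},X_{k}}(\tau)\longrightarrow\chi_{0}(-1/\tau).
\]
Since $n>1$, an irreducible unitary Virasoro module of lowest weight $h>0$
has character $q_{\tau}^{h-(n-1)/24}/\eta(\tau)$. The vacuum module occurs
once in $\cH_{X_{k},X_{k}}$, and $g_{X_{k}}\to\infty$. So by (\ref{btz}), the
Laplace transforms of the measures $g_{X_{k}}^{-2}\mathcal{N}_{k}$ converge to
that of the stated limit, at every positive argument. The limit measure has
no atoms. The continuity theorem for Laplace transforms
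\cite[Section XIII.1]{Fe} now gives the second assertion.
\epfv

\end{document}
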